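\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[unicode,hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
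\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Betke--Henk--Wills conjecture]{The Betke--Henk--Wills conjecture in dimension four and for small successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1993 Betke, Henk and Wills conjectured the following discrete form of Minkowski's second theorem: a convex body $K\subset\R^n$ and a full-rank lattice $\Lambda$ satisfy
$$\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor,$$
where $\lambda_1\le\cdots\le\lambda_n$ are the successive minima of $(K-K)/2$. The inequality was known for $n\le3$. We prove it for $n=4$. In every higher dimension we prove it, exactly as stated, whenever $\lambda_{n-2}\le2^{-19n}$. No symmetry is assumed. The first result combines a theorem of Xue with a sharp count of residue classes along lattice lines. For the second, we establish Malikiosis's discrete monotonicity property in every rank for all sufficiently large moduli. For $n\ge5$ the full conjecture remains open.
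\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

By a convex body we mean a compact convex subset of $\R^n$ that has interior points. Given a convex body $K$ and a lattice $\Lambda\subset\R^n$ of rank $n$, write $\G(K,\Lambda)=\#(K\cap\Lambda)$ and $K_s=\frac12(K-K)$. The successive minima
$$\lambda_i=\lambda_i(K_s,\Lambda)=\min\{\rho>0:\dim(\rho K_s\cap\Lambda)\ge i\},\qquad1\le i\le n,$$
control the volume of $K$ through Minkowski's second theorem,
\begin{equation}\label{eq:1-1}
\frac{\vol_n(K)}{\det\Lambda}\le\prod_{i=1}^n\frac{2}{\lambda_i}.
\end{equation}
Betke, Henk and Wills \cite[Conjecture 2.1]{BHW} proposed that they control the number of lattice points in the same way. They considered origin-symmetric bodies, and Malikiosis \cite{Mal12} extended the question to all convex bodies. The survey \cite[Sect.~5]{AH} gives further background.

\begin{conjecture}[Betke--Henk--Wills]\label{conj:1-1}
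Every convex body $K\subset\R^n$ and every full-rank lattice $\Lambda$ satisfy
\begin{equation}\label{eq:1-2}
\G(K,\Lambda)\le\prod_{i=1}^nq_i,\qquad\text{where}\quad q_i=\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor.
\end{equation}
\end{conjecture}

For $\Lambda=\Z^n$, all boxes $[0,b_1]\times\cdots\times[0,b_n]$ give equality. Applying \eqref{eq:1-2} to $tK$ and letting $t\to\infty$ recovers \eqref{eq:1-1}.

The planar symmetric case was settled in \cite{BHW}, and Malikiosis \cite{Mal12} proved \eqref{eq:1-2} for $n\le3$. It is also known for ellipsoids \cite{Mal13}, and for lattice parallelepipeds and lattice-face polytopes \cite{BHHL}. For general bodies, Henk \cite{Henk} and Malikiosis \cite{Mal12} obtained \eqref{eq:1-2} up to factors exponential in $n$. Later estimates of Freyer and Lucas \cite{FL} and of Tointon \cite{Toi} are asymptotically sharp as $\lambda_n\to0$. Most recently, Wang and Xue \cite{WX} proved a second conjecture of Betke, Henk and Wills, which also involves the volume, and deduced that
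$$\G(K,\Lambda)\le\prod_{i=1}^n\left(\frac{2}{\lambda_i}+i\right).$$
As they point out, this is weaker than \eqref{eq:1-2}, which had remained open in each dimension $n\ge4$. The asymptotically sharp estimates do not give \eqref{eq:1-2} even for arbitrarily large bodies, since they do not detect the integer parts.

We first settle the lowest open dimension.

\begin{theorem}\label{thm:1-1}
Conjecture~\ref{conj:1-1} holds for $n=4$.
\end{theorem}

In each higher dimension we prove the conjecture for all bodies that are large with respect to the lattice. The threshold depends only on $n$, and the last two minima are unrestricted.

\begin{theorem}\label{thm:1-2}
Let $n\ge5$, let $K\subset\R^n$ be a convex body, and let $\Lambda$ be a full-rank lattice. If $\lambda_{n-2}(K_s,\Lambda)\le2^{-19n}$, then \eqref{eq:1-2} holds.
\end{theorem}

Both results are cases of the following statement.

\begin{theorem}\label{thm:1-3}
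Let $K\subset\R^n$ be a convex body, let $\Lambda$ be a full-rank lattice, and let $k_1\ge\cdots\ge k_n$ be integers with $k_i>2/\lambda_i$ for all $i$. Suppose that, for each $i$ with $3\le i\le n-2$,
\begin{equation}\label{eq:1-3}
k_{i+1}\mid k_i\qquad\text{or}\qquad k_i\ge2^{19i}.
\end{equation}
Then $\G(K,\Lambda)\le k_1\cdots k_n$.
\end{theorem}

The closest earlier result is \cite[Corollary 4.1.1]{Mal12}, which requires $k_{i+1}\mid k_i$ for all $3\le i\le n-1$.

The proofs count residue classes. For a compact convex set $C\subset\R^d$ and a positive integer $q$, let $N_q(C)$ be the number of classes in $\Z^d/q\Z^d$ that meet $C$. Malikiosis \cite[Sect.~4.2]{Mal12} introduced the \emph{discrete monotonicity property}, which asks that
\begin{equation}\label{eq:1-4}
\frac{N_p(C)}{p^d}\le\frac{N_q(C)}{q^d}\qquad(p\ge q).
\end{equation}
He showed that this property in the ranks $d\le n-1$ implies Conjecture~\ref{conj:1-1} in dimension $n$. Xue \cite{Xue} recently proved \eqref{eq:1-4} for $d\le2$, which gives the three-dimensional case again. We add two ingredients. The first, Proposition~\ref{prop:3-1}, makes the rank $n-1$ unnecessary. The second gives \eqref{eq:1-4} in every rank once the larger modulus is big enough.

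\begin{theorem}\label{thm:1-4}
Let $C\subset\R^d$ be compact and convex, and let $p\ge q$ be positive integers. If $p\ge2^{19d}$, then \eqref{eq:1-4} holds.
\end{theorem}

The essential case is $p=q+1$. Approximating each count by a volume does not suffice there, because the error can exceed the difference between the two sides of \eqref{eq:1-4}. Also, $C$ may miss only a few classes, so that a volume estimate says nothing about them. We therefore compare the two moduli by exact injections between residue classes. The constant $19$ has not been optimized.

In Sect.~\ref{sec:2} we recall Malikiosis's reduction to residue counts. Sect.~\ref{sec:3} contains the count along lattice lines and the proof of Theorem~\ref{thm:1-1}. The injections are introduced in Sect.~\ref{sec:4}. In Sect.~\ref{sec:5} we show that, if \eqref{eq:1-4} fails for large consecutive moduli, then many of the classes missed by $C$ pass close to $C$. In Sect.~\ref{sec:6} we show that such classes force many additional missed classes at the next modulus. Sect.~\ref{sec:7} completes the proofs of Theorems~\ref{thm:1-2}, \ref{thm:1-3} and~\ref{thm:1-4}.

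\section{Reduction to residue counts}\label{sec:2}

A linear change of coordinates allows us to take $\Lambda=\Z^n$, and we then write $\G(K)$ for $\G(K,\Z^n)$. Let $\|\cdot\|$ be the norm whose unit ball is $K-K$. Put $L_0=\{\bo\}$. For $i=1,\ldots,n$, choose a shortest vector $\ba_i\in\Z^n\setminus L_{i-1}$ and set $L_i=L_{i-1}+\R\ba_i$. These vectors realize the successive minima, so
\begin{equation}\label{eq:2-1}
\|\bz\|\ge\|\ba_i\|=\frac{\lambda_i}{2}\qquad\text{for all }\bz\in\Z^n\setminus L_{i-1}.
\end{equation}

\begin{definition}\label{def:2-1}
A pair of positive integers $(p,q)$ with $p\ge q$ is \emph{monotone in rank $d$} if \eqref{eq:1-4} holds for every compact convex set $C\subset\R^d$.
\end{definition}

This relation is transitive. If $q\mid p$, then each class modulo $q$ splits into $(p/q)^d$ classes modulo $p$, so $(p,q)$ is monotone in every rank. In low rank we use the following theorem \cite[Theorem 1.1]{Xue}.

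\begin{theorem}[Xue]\label{thm:2-2}
Every pair of positive integers $(p,q)$ with $p\ge q$ is monotone in ranks one and two.
\end{theorem}

The next lemma is the chain of inequalities in the proof of \cite[Theorem 4.2.1]{Mal12}, with its last step left out.

\begin{lemma}[Malikiosis]\label{lem:2-3}
Let $n\ge2$, and let $k_1\ge\cdots\ge k_n$ be integers with $k_i>2/\lambda_i$. If $(k_i,k_{i+1})$ is monotone in rank $i$ for each $1\le i\le n-2$, then
$$\G(K)\le\frac{k_1\cdots k_{n-2}}{k_{n-1}^{\,n-2}}\,N_{k_{n-1}}(K).$$
\end{lemma}

\begin{proof}
Put $\Lambda_i=\Z^n\cap L_i$, and let $D_i(r)$ be the number of cosets of $r\Lambda_i$ in $\Z^n$ that meet $K$. Thus $D_0(r)=\G(K)$ and $D_n(r)=N_r(K)$.

Suppose that $r>2/\lambda_i$ and that two lattice points of $K$ differ by $r\bz$ with $\bz\in\Lambda_i$. Then $\|\bz\|\le1/r<\lambda_i/2$, and \eqref{eq:2-1} gives $\bz\in\Lambda_{i-1}$. Hence
\begin{equation}\label{eq:2-2}
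D_{i-1}(r)=D_i(r)\qquad\text{whenever }r>2/\lambda_i.
\end{equation}
Moreover, $D_i(r)$ is the sum of the $i$-dimensional residue counts $N_r$ of the sections of $K$ by the lattice translates of $L_i$. For $1\le i\le n-2$, monotonicity and \eqref{eq:2-2} therefore give
$$D_i(k_i)\le\left(\frac{k_i}{k_{i+1}}\right)^iD_i(k_{i+1})=\left(\frac{k_i}{k_{i+1}}\right)^iD_{i+1}(k_{i+1}).$$
Combine these inequalities. By \eqref{eq:2-2}, the first term is $D_1(k_1)=\G(K)$. Since $k_{n-1}\ge k_n$, the last term is $D_{n-1}(k_{n-1})=N_{k_{n-1}}(K)$.
\end{proof}

\section{Lattice lines and the four-dimensional case}\label{sec:3}

We now bound the remaining count directly. A line in direction $\ba_n$ must pass from one layer of the translates $K+p\Z^n$ to another, and the minimality of $\ba_n$ forces it to skip lattice points when it does so.

\begin{proposition}\label{prop:3-1}
Let $K\subset\R^n$ be a convex body, and let $p\ge q>2/\lambda_n$ be integers. Then
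$$N_p(K)\le p^{n-1}q.$$
\end{proposition}

\begin{proof}
Put $\bv=\ba_n$ and $L=L_{n-1}$. Fix $\bx\in\Z^n$ and consider the $p$-periodic set
$$J=\{j\in\Z:\bx+j\bv\in K+p\Z^n\}.$$
We claim that $J$ has at most $q$ elements in each period.

Suppose not. Then a period contains at most $p-q-1$ integers outside $J$, so consecutive elements of $J$ differ by at most $p-q$. Let $j_0<j_1<\cdots<j_\ell=j_0+p$ be consecutive elements of $J$. For $0\le h<\ell$ choose $\bz_h\in\Z^n$ with
$$\bx+j_h\bv-p\bz_h\in K.$$
The same condition holds for $h=\ell$ with $\bz_\ell=\bz_0+\bv$. Since $\bv\notin L$, there is an index $h$ for which $\bz=\bz_{h+1}-\bz_h$ lies outside $L$. By \eqref{eq:2-1} we have $\|\bz\|\ge\|\bv\|$. The vector $p\bz-(j_{h+1}-j_h)\bv$ belongs to $K-K$, and yet
$$\|p\bz-(j_{h+1}-j_h)\bv\|\ge p\|\bz\|-(p-q)\|\bv\|\ge q\|\bv\|=\frac{q\lambda_n}{2}>1.$$
This contradiction proves the claim.

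Now let $\bx$ run through a complete residue system modulo $p\Z^n$, and count the pairs $(\bx,j)$ with $0\le j<p$ and $\bx+j\bv\in K+p\Z^n$. Each $j$ occurs in $N_p(K)$ pairs, and each $\bx$ occurs in at most $q$ pairs. Hence $pN_p(K)\le p^nq$.
\end{proof}

Inserting Proposition~\ref{prop:3-1}, with $p=k_{n-1}$ and $q=k_n$, into Lemma~\ref{lem:2-3} gives the criterion that we shall use.

\begin{corollary}\label{cor:3-2}
Let $n\ge2$, and let $k_1\ge\cdots\ge k_n$ be integers with $k_i>2/\lambda_i$. If $(k_i,k_{i+1})$ is monotone in rank $i$ for each $1\le i\le n-2$, then $\G(K)\le k_1\cdots k_n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:1-1}]
The integers $q_i$ satisfy $q_1\ge\cdots\ge q_4$ and $q_i>2/\lambda_i$. For $n=4$, Corollary~\ref{cor:3-2} requires monotonicity only in ranks one and two. This is Theorem~\ref{thm:2-2}.
\end{proof}

For $n=3$ only rank one is needed, where $N_q(C)=\min\{q,\#(C\cap\Z)\}$. We thus also obtain a short proof of Malikiosis's three-dimensional theorem.

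\section{First representatives of residue classes}\label{sec:4}

The remaining sections lead to Theorem~\ref{thm:1-4}. We work in $\R^d$ and regard a class modulo $r$ as a subset of $\Z^d$.

Let $X\subseteq\R^d$ be convex, and let $\phi:X\to\R$ be a convex function with bounded sublevel sets. Order $X\cap\Z^d$ by the values of $\phi$, and break ties lexicographically. Each class that meets $X$ then has a first element in $X$, which we call its \emph{first representative} for $\phi$. The convexity argument in the next lemma goes back to \cite[Lemmas 2.3 and 2.4]{Mal12}.

\begin{lemma}\label{lem:4-1}
Let $p\ge q$. If $\bx$ is the first representative of its class modulo $q$, then it is the first representative of its class modulo $p$. Consequently, reducing first representatives modulo $p$ defines an injection from the classes modulo $q$ meeting $X$ to the classes modulo $p$ meeting $X$. This injection preserves the minimum of $\phi$ on a class.
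\end{lemma}

\begin{proof}
Suppose that $\bx+p\bz\in X$ precedes $\bx$, where $\bz\in\Z^d$. The point $\bx+q\bz$ lies on the segment joining them. If $\phi(\bx+p\bz)<\phi(\bx)$, then $\phi(\bx+q\bz)<\phi(\bx)$. Otherwise $\phi(\bx+p\bz)=\phi(\bx)$ and $\bz$ is lexicographically negative, while $\phi(\bx+q\bz)\le\phi(\bx)$. In both cases $\bx+q\bz$ precedes $\bx$, a contradiction. The map is injective because a class modulo $p$ has only one first representative.
\end{proof}

A class modulo $r$ that does not meet $C$ is called a \emph{hole} of $C$ modulo $r$. We write $M_r(C)=r^d-N_r(C)$ for the number of holes. For fixed $p\ge q$, put
$$E(C)=M_p(C)-M_q(C).$$
These quantities are unchanged by integer translations of $C$.

\begin{corollary}\label{cor:4-2}
Let $p\ge q$, and let $C\subseteq C'$ be nonempty compact convex sets. Then
$$N_q(C)\le N_p(C)\qquad\text{and}\qquad E(C)\ge E(C')\ge0.$$
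\end{corollary}

\begin{proof}
For the first assertion, apply Lemma~\ref{lem:4-1} with $X=C$ and $\phi=0$. Next take $X=C'$ and let $\phi$ be the Euclidean distance to $C$. A class meeting $C'$ is a hole of $C$ exactly when the minimum of $\phi$ on it is positive. The injection of Lemma~\ref{lem:4-1} therefore gives
$$M_q(C)-M_q(C')\le M_p(C)-M_p(C'),$$
that is, $E(C')\le E(C)$. Finally, $C'$ is contained in a cube $C''$ with no holes for either modulus, so $E(C')\ge E(C'')=0$.
\end{proof}

\section{Holes close to the body}\label{sec:5}

Throughout this section and the next, we fix
$$d\ge1,\qquad q\ge2^{18d},\qquad p=q+1,\qquad R=\left(\frac pq\right)^d,\qquad\eps=\frac dq,$$
and a convex body $C\subset\R^d$ such that
\begin{equation}\label{eq:5-1}
\bo\in\interior C\qquad\text{and}\qquad\eps C+\Z^d=\R^d.
\end{equation}
Write $m=M_q(C)$. Since $p^d=Rq^d$, the inequality \eqref{eq:1-4} is equivalent to
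$$E(C)\ge(R-1)m.$$

By \eqref{eq:5-1}, every translate of $\eps C$ contains a lattice point. Let $s>0$, $t\ge s+\eps$ and $\bu,\bu'\in\R^d$. Choosing a lattice point in $(t-s)C+\bu'-\bu$, we obtain
\begin{equation}\label{eq:5-2}
sC+\bu+\bz\subseteq tC+\bu'\qquad\text{for some }\bz\in\Z^d.
\end{equation}

We need the sum theorem on the torus, due to Macbeath \cite{Mac} and extended by Kneser \cite{Kne}: if $A$ and $B$ are nonempty compact subsets of a torus with Haar probability measure $\mu$, then
\begin{equation}\label{eq:5-3}
\mu(A+B)\ge\min\{1,\mu(A)+\mu(B)\}.
\end{equation}

\begin{proposition}\label{prop:5-1}
If $E(C)<(R-1)m$, then at least $3^{-d}m$ holes of $C$ modulo $q$ meet $(1+2\eps)C$.
\end{proposition}

\begin{proof}
For $s>0$, let $\nu(s)$ be the Haar probability measure of the image of $sC$ in $\R^d/q\Z^d$, and put $H(s)=q^d(1-\nu(s))$. The function $\nu$ is positive and nondecreasing. Summing over the classes and rescaling the torus gives
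\begin{equation}\label{eq:5-4}
\int_{[0,1]^d}M_q(sC+\bu)\,d\bu=H(s),\qquad
\int_{[0,1]^d}M_p(sC+\bu)\,d\bu=R\,H\!\left(\frac{qs}{p}\right).
\end{equation}
In particular, the average of the inequality $N_q(sC+\bu)\le N_p(sC+\bu)$ is
\begin{equation}\label{eq:5-5}
\nu(s)\le R\,\nu\!\left(\frac{qs}{p}\right).
\end{equation}
Set $s_0=1+\eps$. By \eqref{eq:5-2} and \eqref{eq:5-4},
\begin{equation}\label{eq:5-6}
M_q\bigl((1+2\eps)C\bigr)\le H(s_0)\le m\le H(1-\eps).
\end{equation}

Consider the nondecreasing function $F(s)=m-H(s)$. For $s\ge s_0$, every translate of $sC$ contains an integer translate of $C$. Hence Corollary~\ref{cor:4-2} gives $E(sC+\bu)\le E(C)$ for all $\bu$. Averaging over $\bu$ and using the hypothesis, we find
$$R\,H\!\left(\frac{qs}{p}\right)-H(s)\le E(C)<(R-1)m.$$
Thus $F(s)\le R\,F(qs/p)$ for $s\ge s_0$. Choose an integer $j$ with $2\le(p/q)^j\le3$. Iterating $j$ times yields
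\begin{equation}\label{eq:5-7}
F(2s_0)\le F\bigl((p/q)^js_0\bigr)\le R^jF(s_0)\le3^dF(s_0).
\end{equation}

We next show that $\nu(s_0)>1/2$. Otherwise \eqref{eq:5-3} gives $\nu(2s_0)\ge2\nu(s_0)$, and \eqref{eq:5-6} gives
$$F(2s_0)\ge H(s_0)-H(2s_0)\ge q^d\nu(s_0).$$
On the other hand, $(p/q)^{3d}\ge1+3\eps\ge(1+\eps)/(1-\eps)$. Applying \eqref{eq:5-5} a total of $3d$ times, we get
$$\nu(1-\eps)\ge\nu\bigl((q/p)^{3d}s_0\bigr)\ge\left(\frac qp\right)^{3d^2}\nu(s_0)\ge\left(1-\frac{3d^2}{q}\right)\nu(s_0).$$
By \eqref{eq:5-6}, it follows that
$$F(s_0)\le H(1-\eps)-H(s_0)\le3d^2q^{d-1}\nu(s_0).$$
Substituting these two estimates into \eqref{eq:5-7} gives $q\le3^{d+1}d^2$, contrary to $q\ge2^{18d}$.

Hence $\nu(s_0)>1/2$, and \eqref{eq:5-3} gives $H(2s_0)=0$. By \eqref{eq:5-7} and \eqref{eq:5-6},
$$m=F(2s_0)\le3^dF(s_0)\le3^d\bigl(m-M_q((1+2\eps)C)\bigr).$$
The last parenthesis is the number of holes of $C$ that meet $(1+2\eps)C$.
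\end{proof}

\section{Sweeping in a lattice direction}\label{sec:6}

We keep the assumptions of Sect.~\ref{sec:5}, and all holes are now holes of $C$. Sweeping $C$ in two opposite directions gives two injections between holes. One of them preserves the distance from a hole to the next translate of $C$, and the other increases it. Comparing the two produces a lower bound for $E(C)$.

\subsection{Two injections}
Fix $\bv\in\Z^d\setminus\{\bo\}$. For $r\in\{q,p\}$, let $\cH_r$ be the set of holes $c$ modulo $r$ for which $c+\R\bv$ meets $C$. For $c\in\cH_r$ and any $\bx\in c$, define
$$t_r^\pm(c)=\min\{t>0:\bx\pm t\bv\in C+r\Z^d\}.$$
These numbers do not depend on $\bx$. They exist because the set of real $t$ with $\bx+t\bv\in C+r\Z^d$ is nonempty, closed and $r$-periodic, and does not contain $0$.

By the same periodicity, $\cH_r$ consists of the holes that meet $C'=C+[\bo,p\bv]$. Hence Corollary~\ref{cor:4-2} gives
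\begin{equation}\label{eq:6-1}
\#\cH_p-\#\cH_q=E(C)-E(C')\le E(C).
\end{equation}

On the convex set $X^\pm=C\mp\R_{\ge0}\bv$, consider the convex function
$$\phi^\pm(\bx)=\min\{t\ge0:\bx\pm t\bv\in C\}.$$
Its sublevel sets are bounded. A class modulo $r$ meets $X^\pm$ exactly when it meets $C$ or belongs to $\cH_r$. The minimum of $\phi^\pm$ on the class is $0$ in the first case and $t_r^\pm$ in the second. Lemma~\ref{lem:4-1} therefore provides injections
\begin{equation}\label{eq:6-2}
\iota^\pm:\cH_q\longrightarrow\cH_p\qquad\text{with}\qquad t_p^\pm(\iota^\pm c)=t_q^\pm(c).
\end{equation}
Write $\bx_{\bv}(c)$ for the first representative of $c\in\cH_q$ for $\phi^-$, so that $\iota^-c=\bx_{\bv}(c)+p\Z^d$.

\begin{lemma}\label{lem:6-1}
Let $c\in\cH_q$, and suppose that $\bx_{\bv}(c)-a\bv\in C$ for some $a>0$. Then
$$t_p^+(\iota^-c)\ge t_q^+(c)+\frac aq.$$
In particular, $t_p^+(\iota^-c)\ge t_q^+(c)$ for every $c\in\cH_q$.
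\end{lemma}

\begin{proof}
Put $\bx=\bx_{\bv}(c)$, $a_0=\phi^-(\bx)=t_q^-(c)$ and $t=t_p^+(\iota^-c)$. Then $0<a_0\le a$, and $\bx-b\bv\in C$ for all $b\in[a_0,a]$. Choose $\bz\in\Z^d$ with $\bx+t\bv+p\bz\in C$. Since $p=q+1$, convexity gives
$$\bx+q\bz+\frac{qt-b}{p}\,\bv=\frac qp(\bx+t\bv+p\bz)+\frac1p(\bx-b\bv)\in C\qquad(a_0\le b\le a).$$
Thus the interval $I=[(qt-a)/p,\,(qt-a_0)/p]$ is disjoint from the open interval $(-a_0,t_q^+(c))$. The right endpoint of $I$ exceeds $-a_0$, so all of $I$ lies in $[t_q^+(c),\infty)$. Hence $qt-a\ge p\,t_q^+(c)\ge q\,t_q^+(c)$. The last assertion follows by taking $a=a_0$.
\end{proof}

Set $h=q/(4d)$, so that $h\eps=1/4$.

\begin{definition}\label{def:6-2}
A hole $c$ modulo $q$ is \emph{$\bv$-good} if $c\in\cH_q$, $t_q^-(c)\le1$ and $\bx_{\bv}(c)-h\bv\in C$.
\end{definition}

\begin{lemma}\label{lem:6-3}
For every positive integer $T$, the number of $\bv$-good holes is at most
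$$\frac mT+4d(T+1)E(C).$$
\end{lemma}

\begin{proof}
First consider the $\bv$-good holes $c$ with $t_q^+(c)>T$. For each integer $0\le j<T$, the class $c+j\bv$ belongs to $\cH_q$, and
$$t_q^-(c+j\bv)=t_q^-(c)+j\in(j,j+1].$$
So the class $c+j\bv$ determines $j$, and then $c$. There are therefore at most $m/T$ such holes $c$.

Let $g$ be the number of $\bv$-good holes with $t_q^+(c)\le T$, and put
$$\Psi_r=\sum_{c\in\cH_r}\min\{t_r^+(c),T+1\}\qquad(r\in\{q,p\}).$$
By \eqref{eq:6-2}, the terms of $\Psi_p$ indexed by the image of $\iota^+$ add up to $\Psi_q$. By \eqref{eq:6-1}, at most $E(C)$ terms remain. Hence
$$\Psi_p\le\Psi_q+(T+1)E(C).$$
Now use $\iota^-$ instead. By Lemma~\ref{lem:6-1}, no term decreases under this injection, and each of the $g$ holes under consideration gains at least $h/q=1/(4d)$. Thus
$$\Psi_p\ge\Psi_q+\frac{g}{4d}.$$
Together these estimates give $g\le4d(T+1)E(C)$.
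\end{proof}

\subsection{The choice of direction}
A hole close to $C$ is good for many directions. We find them by expanding $C$ about different centers until it reaches the hole.

\begin{lemma}\label{lem:6-4}
There is a vector $\bv\in\Z^d\setminus\{\bo\}$ such that, among the holes modulo $q$ meeting $(1+2\eps)C$, a proportion at least $24^{-d}$ is $\bv$-good.
\end{lemma}

\begin{proof}
The lattice $\Gamma=h\Z^d$ contains $q\Z^d$. Let $c$ be a hole meeting $(1+2\eps)C$. Then $c+\Gamma$ is a coset of $\Gamma$, and we put
$$Y_c=(c+\Gamma)\cap\tfrac12C,\qquad
\mathcal V=\left\{\bv\in\Z^d\setminus\{\bo\}:h\bv\in\tfrac54\left(C-\tfrac12C\right)\right\}.$$
We claim that $c$ is $\bv$-good for at least $\#Y_c$ vectors $\bv\in\mathcal V$.

Let $\by\in Y_c$. Then $\by\in\interior C$, and we may define
$$\gamma(\bw)=\min\{s\ge0:\bw-\by\in s(C-\by)\}\qquad(\bw\in\R^d).$$
Let $\bx$ be the first representative of $c$ for $\gamma$, and put $\sigma=\gamma(\bx)>1$. Since $2\by\in C$, we have $\by\in C-\by$, and so $C\subseteq2(C-\by)$. Hence
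$$(1+2\eps)C-\by=(C-\by)+2\eps C\subseteq(1+4\eps)(C-\by).$$
It follows that $\sigma\le1+4\eps\le5/4$. Since $\bx-\by$ is a nonzero point of $\Gamma\cap\sigma(C-\by)$, the vector $\bv=(\bx-\by)/h$ belongs to $\mathcal V$.

We use the function $\phi^-$ associated with this $\bv$. For $0\le t\le h$ we have $\gamma(\bx-t\bv)=(1-t/h)\sigma$, and therefore
$$t_0:=\phi^-(\bx)=h\left(1-\frac1\sigma\right)\le4\eps h=1.$$
Suppose that $\bx'\in c\cap X^-$ satisfies $t':=\phi^-(\bx')\le t_0$. The gauge of $C-\by$ is sublinear and takes the value $\sigma/h$ at $\bv$. Thus
$$\sigma\le\gamma(\bx')\le\gamma(\bx'-t'\bv)+\frac{t'\sigma}{h}\le1+\frac{t'\sigma}{h}\le1+\frac{t_0\sigma}{h}=\sigma.$$
So $t'=t_0$ and $\gamma(\bx')=\gamma(\bx)$. By the choice of $\bx$, the point $\bx'$ is not lexicographically smaller than $\bx$. This shows that $\bx=\bx_{\bv}(c)$ and $t_q^-(c)=t_0\le1$. Also $\bx_{\bv}(c)-h\bv=\by\in C$, so $c$ is $\bv$-good. The last identity recovers $\by$ from $c$ and $\bv$. Distinct points of $Y_c$ thus give distinct vectors, which proves the claim.

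It remains to compare $\#Y_c$ with $\#\mathcal V$. By \eqref{eq:5-1} we have $\frac14C+\Gamma=\R^d$, so $\frac14C$ contains a measurable fundamental domain $P$ of $\Gamma$. Its volume is $h^d$. The sets $\by-P$ with $\by\in c+\Gamma$ cover $\R^d$. If one of them meets $\frac14C$, then $\by\in\frac14C+P\subseteq\frac12C$. Hence
$$h^d\,\#Y_c\ge4^{-d}\vol_d(C).$$
The sets $h\bv+P$ with $\bv\in\mathcal V$ are disjoint and lie in $\frac32(C-C)$. The Rogers--Shephard inequality \cite{RS} states that $\vol_d(C-C)\le\binom{2d}{d}\vol_d(C)$, and $\binom{2d}{d}\le4^d$. Hence
$$h^d\,\#\mathcal V\le6^d\vol_d(C).$$
Thus each hole meeting $(1+2\eps)C$ is good for a proportion at least $24^{-d}$ of the vectors in $\mathcal V$. Averaging over $\mathcal V$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:6-5}
Let $q\ge2^{18d}$, and let $C\subset\R^d$ be a convex body satisfying \eqref{eq:5-1}. Then $N_{q+1}(C)\le R\,N_q(C)$.
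\end{proposition}

\begin{proof}
Suppose instead that $E(C)<(R-1)m$. Since $E(C)\ge0$, we have $m>0$. Put $T=2\cdot72^d$. By Proposition~\ref{prop:5-1} and Lemma~\ref{lem:6-4}, there is a direction $\bv$ with at least $72^{-d}m=2m/T$ good holes. Lemma~\ref{lem:6-3} and the estimate $R-1\le e^{d/q}-1\le2d/q$ now give
$$\frac mT\le4d(T+1)E(C)<\frac{8d^2(T+1)}{q}\,m.$$
Therefore
$$q<8d^2T(T+1)\le33d^2\cdot5184^d\le50^d\cdot5184^d<2^{18d},$$
a contradiction.
\end{proof}

\section{Proofs of the remaining theorems}\label{sec:7}

\subsection{The monotonicity property}
\begin{proof}[Proof of Theorem~\ref{thm:1-4}]
We first show, by induction on $d$, that $(q+1,q)$ is monotone in rank $d$ for every $q\ge2^{18d}$. The case $d=0$ is trivial. Let $d\ge1$, let $C\subset\R^d$ be compact and convex, and put
$$Z=\{\bz\in\Z^d:q\bz\in C-C\}.$$

Suppose that $Z$ does not span $\R^d$. Choose a linear hyperplane $L\supseteq Z$ spanned by lattice vectors, and let $C_j$ be the sections of $C$ by the lattice translates of $L$. Two lattice points of $C$ that are congruent modulo $q$ lie in the same section, so $N_q(C)=\sum_jN_q(C_j)$. Within one section, congruence modulo $r\Z^d$ is the same as congruence modulo $r(\Z^d\cap L)$. The induction hypothesis gives
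$$N_{q+1}(C)\le\sum_jN_{q+1}(C_j)\le\left(\frac{q+1}{q}\right)^{d-1}N_q(C),$$
which is stronger than required.

Now suppose that $Z$ contains linearly independent vectors $\bz_1,\ldots,\bz_d$. Then $C$ contains a translate of each segment $[\bo,q\bz_i]$. By convexity, it contains a translate of their Minkowski average $\frac qd\sum_i[\bo,\bz_i]$. With $\eps=d/q$, the body $\eps C$ thus contains a translate of the parallelepiped $\sum_i[\bo,\bz_i]$, and so $\eps C+\Z^d=\R^d$. Since $\eps<1$, the interior of $C$ contains a translate of $\eps C$, and hence a lattice point. After an integer translation, $C$ satisfies \eqref{eq:5-1}. Proposition~\ref{prop:6-5} completes the induction.

By transitivity, $(p,q)$ is monotone in rank $d$ whenever $p\ge q\ge2^{18d}$. Finally, let $p\ge2^{19d}$ and $q<2^{18d}$. Choose a multiple $q'$ of $q$ with $2^{18d}\le q'<2^{18d+1}\le p$. Both $(p,q')$ and $(q',q)$ are monotone in rank $d$, and therefore so is $(p,q)$.
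\end{proof}

\subsection{The lattice-point bounds}
\begin{proof}[Proof of Theorem~\ref{thm:1-3}]
For $n=1$, the interval $K$ has lattice length $2/\lambda_1<k_1$ and contains at most $k_1$ lattice points. For $n\ge2$ we apply Corollary~\ref{cor:3-2}. Let $1\le i\le n-2$. If $i\le2$, the pair $(k_i,k_{i+1})$ is monotone in rank $i$ by Theorem~\ref{thm:2-2}. If $i\ge3$, then by \eqref{eq:1-3} it is monotone either because $k_{i+1}\mid k_i$ or by Theorem~\ref{thm:1-4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1-2}]
For $1\le i\le n-2$ we have $q_i>2/\lambda_{n-2}\ge2^{19i}$. By Theorem~\ref{thm:1-4}, the pair $(q_i,q_{i+1})$ is monotone in rank $i$. Corollary~\ref{cor:3-2}, with $k_i=q_i$, gives \eqref{eq:1-2}. This argument does not use Theorem~\ref{thm:2-2}.
\end{proof}

\begin{remark}\label{rem:7-1}
Our results do not settle Conjecture~\ref{conj:1-1} for $n\ge5$. By Theorem~\ref{thm:1-3}, a counterexample must have an index $3\le i\le n-2$ with $q_i<2^{19i}$ and $q_{i+1}\nmid q_i$. In dimension five, the conjecture would follow from the monotonicity in rank three of the finitely many pairs $(q+1,q)$ with $2\le q<2^{54}$.
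\end{remark}

\end{document}
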